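# Optimal reconstruction rates and exact stability exponents in the Gel'fand–Calderón problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novikov showed that in dimension 3 the Faddeev scattering amplitude on $|\mathrm{Im}\,k|=\rho$ stably determines each Fourier mode of a potential with $\hat v(p)=O(|p|^{-\mu})$, up to an error $O(\rho^{-(\mu-2)})$. We obtain the error $O(\rho^{-(2\mu+2-d)})$ in every dimension $d\ge3$, from fewer data, and prove that no stable method has a better rate. We also determine the exact exponents of logarithmic stability for the Dirichlet-to-Neumann map in Sobolev and uniform norms. All lower bounds are attained by real radial potentials.

## 1. Known results and new results

Throughout, $d\ge3$, $\langle p\rangle=1+|p|$, $B_R=\{|p|<R\}$, and
$$\hat v(p)=(2\pi)^{-d}\int e^{ipx}v(x)\,dx,\qquad |f|_\mu=\sup_p\,\langle p\rangle^\mu|f(p)|.$$
The sharp Fourier cutoffs to $|p|\le\rho$ and $|p|>\rho$ are $\Pi_{\le\rho}$ and $\Pi_{>\rho}$. Potentials may be complex unless stated otherwise.

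### 1.1. Reconstruction from the Faddeev amplitude

For $k\in\mathbb C^d\setminus\{0\}$ with $k^2=0$, put $\sigma_k(\xi)=\xi^2-2k\xi$. For a Borel function $f$, let $H_f$ solve
$$H_f(k,p)=f(p)-\int\frac{f(p-\xi)H_f(k,\xi)}{\sigma_k(\xi)}\,d\xi. \tag{1}$$
The Faddeev amplitude of $-\Delta+v$ is $h(k,l)=H_{\hat v}(k,k-l)$, where $k^2=l^2=0$ and $\mathrm{Im}\,k=\mathrm{Im}\,l$. It can be computed from boundary measurements [N1], but with a loss of accuracy exponential in $\rho=|\mathrm{Im}\,k|$. So one wants the best approximation of $v$ available at a given $\rho$.

The best result I know of is Novikov's [N3, Theorem 2.1 and Corollary 2.1]. Let $d=3$, $|\hat v|_\mu\le M$, $2\le\mu_0<\mu$, let $\tau$ be small depending on $M$, and let $\rho$ be large. From $h$ on the four-dimensional set $\{|\mathrm{Im}\,k|=\rho,\ |k-l|<2\tau\rho\}$ he stably recovers $\hat v$ on $B_{2\tau\rho}$ with error
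$$O\big(\langle p\rangle^{-\mu_0}\rho^{-(\mu-\mu_0)}\big). \tag{2}$$
For $v\in W^{m,1}$, $m>3$, he recovers $v$ with uniform error $O(\rho^{-(m-3)}\log\rho)$. Non-overdetermined data were treated in [N2] for small potentials.

Let $1\le R\le2\rho$. Fix any Borel map $p\mapsto k(p)$ on $B_R$ with $k^2=(k-p)^2=0$ and $|\mathrm{Im}\,k|=\rho$. For example, take
$$k(p)=p/2+(\rho^2-|p|^2/4)^{1/2}\,\theta'+i\rho\,\theta, \tag{3}$$
with $\theta(p),\theta'(p)$ orthonormal and orthogonal to $p$. We use only the $d$-dimensional data
$$b_v(p)=h(k(p),k(p)-p),\qquad p\in B_R .$$
Functions on $B_R$ are extended by zero. For $\mu>d-2$ set
$$\varepsilon_\rho(t)=\int_t^\infty\frac{\lambda^{d-2-\mu}}{\rho+\lambda}\,d\lambda,\qquad \varepsilon_\rho=\varepsilon_\rho(1).$$
Then $\varepsilon_\rho\to0$ as $\rho\to\infty$, and $\varepsilon_\rho=O(1/\rho)$ if $\mu>d-1$.

**Theorem 1.** Let $\mu>d-2$. There are $C_0,C$ depending only on $d,\mu$ such that the following holds when $C_0M\varepsilon_\rho\le1$. For every Borel function $b$ on $B_R$ with $|b|_\mu\le2M$, the iteration
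$$f_0=0,\qquad f_{n+1}(p)=f_n(p)+b(p)-H_{f_n}(k(p),p)\quad(p\in B_R)$$
converges geometrically to a limit $\mathcal Rb$, and
$$|\mathcal Rb-\mathcal Rb'|_\alpha\le(1+CM\varepsilon_\rho)\,|b-b'|_\alpha\qquad(0\le\alpha\le\mu). \tag{4}$$
If $|\hat v|_\mu\le M$, then $|b_v|_\mu\le2M$ and
$$|\hat v(p)-\mathcal Rb_v(p)|\le CM^2R^{-\mu}\,\varepsilon_\rho(1+R-|p|)\qquad(p\in B_R). \tag{5}$$

In particular, let $R=2\tau\rho$ with any fixed $\tau\in(0,1]$. As $\rho\to\infty$:

1. The error is $O(\varepsilon_\rho\rho^{-\mu})$ on all of $B_R$.
2. The error is $O(\rho^{-(2\mu+2-d)})$ on $B_{\kappa R}$, for each fixed $\kappa<1$.
3. If $\mu>d$ and $\hat v_\rho=\mathcal Rb_v$, then $\|v_\rho-\Pi_{\le R}v\|_\infty=O(\rho^{-(\mu-d+2)})$. Hence $\|v_\rho-v\|_\infty=O(\rho^{-(\mu-d)})$.

For $d=3$, item 1 gains at least a factor $\rho$ over (2) at every point. At fixed $p$, item 2 replaces the exponent $\mu-2$ by $2\mu-1$. Item 3 removes the logarithm, and shows that the nonlinearity contributes only at two orders below the truncation rate. The rates in item 2 and in the last bound of item 3 are optimal:

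**Theorem 2.** Let $\mu>d-2$ and $M,A>0$. There is $c>0$ such that for every large $\rho$ there is a real, radial, compactly supported $v$ with $|\hat v|_\mu\le M$ and
$$\sup_{0<|\mathrm{Im}\,k|\le\rho}|h(k,l)|\le e^{-A\rho},\qquad \hat v(0)\ge c\rho^{-(2\mu+2-d)},\qquad \|v\|_\infty\ge c\rho^{-(\mu-d)}.$$
If $\mu$ is an integer, one can also require $\|v\|_{W^{\mu,1}}\le M$.

Indeed, take any reconstruction that is Hölder continuous in the data, with a fixed exponent and a constant $e^{O(\rho)}$. For large $A$, its outputs for $v$ and for $0$ are exponentially close. So it cannot beat these rates for both potentials.

### 1.2. The Dirichlet-to-Neumann map

Let $D$ be a bounded Lipschitz domain. Let $v_1,v_2\in L^\infty(D)$, extended by zero, and assume that $0$ is not a Dirichlet eigenvalue of $-\Delta+v_j$. Let $\Lambda_j$ be the Dirichlet-to-Neumann maps. We write
$$w=v_1-v_2,\qquad \|\Lambda_1-\Lambda_2\|_{H^{1/2}\to H^{-1/2}}\le\delta,\qquad L=\log(1/\delta).$$
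Estimates $\|w\|\le CL^{-\alpha}$ go back to Alessandrini [Al]. The best results I know of are the following.

* For $d=3$ and $v_j$ bounded in $W^{m,1}$, the $L^\infty$ estimate holds with $\alpha=m-3$ [N4]. Novikov suggested there that this is almost optimal.
* For $d=3$, bounded $v_j$ and $w$ bounded in $H^s$, the $L^2$ estimate holds with $\alpha=2s/3$ [IN].
* For $d=3$ and $v_j$ bounded in $H^s$, $s>3/2$, the $H^{-s}$ estimate holds with $\alpha=2s-3$ [INUW].
* For $C^m$ potentials, the $L^\infty$ estimate fails for $\alpha>m$ in the complex case and for $\alpha>m(2d-1)/d$ in the real case [Ma]; see also [Is].
* For bounded potentials on a cube, Liimatainen, Salo and Trad [LST] control the modes $|n|\le\lambda$ at the cost $e^{C\lambda^{d/2}}\delta$, up to a tail term. For analytic periodic $w$ they obtain the modulus $\exp(-cL^{2/d})$ for the low modes.

Given a space $X$ of functions on $\mathbb R^d$, a seminorm $Y$ and $M>0$, let $\omega(\delta)$ be the supremum of $\|w\|_Y$ over all pairs as above with $\|v_j\|_\infty+\|v_j\|_X\le M$.

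**Theorem 3.** In each case below, $cL^{-\alpha}\le\omega(\delta)\le CL^{-\alpha}$ for all small $\delta$. Here $s\ge0$ is real and $m$ is an integer. The lower bounds hold with $v_2=0$ and with $v_1$ real, radial and compactly supported in $D$.

| | $X$ | $Y$ | $\alpha$ |
|---|---|---|---|
| (a) | $H^s$ | $L^2$ | $s$ |
| (b) | $H^s$, $s>d/2-2$ | $H^t$, $t\le s$ | $\min(s-t,\,2s+2)$ |
| (c) | $H^s$, $s>d/2-2$ | $\sup_{B_R}\lvert\hat w\rvert$, $R$ fixed | $2s+2$ |
| (d) | $W^{m,1}$, $m>d$ | $L^\infty$ | $m-d$ |
| (e) | $C^m$, $m\ge d-2$ | $L^\infty$ | $m$ |

For $d=3$, cases (b), (c), (e) cover all $s\ge0$ and $m\ge1$. I make no claim outside the stated ranges. The upper bound in (d) for $d=3$ is Novikov's. The proof of (c) shows that even $\int v$ is only logarithmically stable, although it is Lipschitz stable in the problem linearized at zero.

The upper bound in (a) needs smoothness of $w$ only. It follows from an estimate for arbitrary bounded potentials.

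**Theorem 4.** If $\|v_j\|_\infty\le M$, then for $\rho\ge\rho_0(D,M)$ and with $C=C(D,M)$,
$$\|\Pi_{\le\rho}w\|_2\le Ce^{C\rho}\delta+C\rho^{-1/2}\|\Pi_{>\rho}w\|_2 .$$

**Corollary 5.** Let $D=(-\pi,\pi)^d$ and $\|v_j\|_\infty\le M$. Let $S_\lambda w$ be the partial Fourier sum over $|n|\le\lambda$. For $\lambda\ge1$,
$$\|w\|_{L^2(D)}\le Ce^{C\lambda}\delta+4\|w-S_\lambda w\|_{L^2(D)}.$$
If the Fourier coefficients of $w$ are bounded by $Me^{-a|n|}$ with $a>0$, then $\|w\|_2\le C\delta^\vartheta$ for some $\vartheta=\vartheta(d,M,a)>0$.

This replaces the sub-Hölder estimate of [LST, Theorem 1.2] by a Hölder estimate.

**Borrowed ideas.** Iterative correction of the Born approximation appears in [N5] and [AS]. A version of (10) below for $d=3$, with a logarithmic loss, is in [N2]. We use Hähner's shifted lattice [Ha], the Agmon–Hörmander trace inequality, and averaging over complex frequencies in the spirit of [HT]. Section 6 uses the classical Marchenko equations for the Zakharov–Shabat system and the Miura map. We prove what we need of these tools.

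## 2. The symbol

Let $k^2=0$ and $\mathrm{Im}\,k=\rho e_1$, $\rho>0$. Writing $\xi-\mathrm{Re}\,k=\eta=(\eta_1,\eta')$, we have $\sigma_k=|\eta|^2-\rho^2-2i\rho\eta_1$, so
$$|\sigma_k|^2=\big(\eta_1^2+(|\eta'|-\rho)^2\big)\big(\eta_1^2+(|\eta'|+\rho)^2\big).$$
The zero set $S$ is a $(d-2)$-sphere in $\{\xi_1=0\}$ passing through $0$. If $d_S$ is the distance to $S$, then
$$|\sigma_k(\xi)|\ge c(\rho+|\xi|)\,d_S(\xi),\qquad |\sigma_k(\xi)|\ge|\xi|^2/2\quad\text{for }|\xi|\ge4\rho. \tag{6}$$

For $r<t$, the part of $S$ in a ball of radius $2t$ is covered by $C(t/r)^{d-2}$ balls of radius $r$. Hence, for all $a\in\mathbb R^d$ and $r,t>0$,
$$|\{\xi\in B(a,t):d_S(\xi)\le r\}|\le C\min(r,t)^2\,t^{d-2}. \tag{7}$$
Thus $\int_{B(a,t)}|\sigma_k|^{-1}\le Ct^{d-1}/\rho$. For $t\ge\rho$, use this bound on $B_{4\rho}$ and the second bound of (6) outside $B_{4\rho}$. We get
$$\int_{B(a,t)}|\sigma_k|^{-1}\le\frac{Ct^{d-1}}{\rho+t}. \tag{8}$$
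Writing $r^{-\mu}=\mu\int_r^\infty\lambda^{-\mu-1}d\lambda$, we deduce
$$\int_{\langle\xi-a\rangle\ge t}\frac{\langle\xi-a\rangle^{-\mu}}{|\sigma_k(\xi)|}\,d\xi\le C\varepsilon_\rho(t)\qquad(t>0). \tag{9}$$
A change of variable also gives $\varepsilon_\rho(t/2)\le2^{\mu+2-d}\varepsilon_\rho(t)$.

## 3. Proof of Theorem 1

Put $T_k(f,U)=f*(U/\sigma_k)$. For $0\le\alpha\le\mu$, treating $|q'|\le|q|$ and $|q'|>|q|$ separately gives
$$\langle q+q'\rangle^\alpha\langle q\rangle^{-\alpha}\langle q'\rangle^{-\mu}\le2^\mu\big(\langle q\rangle^{-\mu}+\langle q'\rangle^{-\mu}\big).$$
With (9) for $t=1$, this yields
$$|T_k(f,U)|_\alpha\le C\varepsilon_\rho\min\big(|f|_\alpha|U|_\mu,\ |f|_\mu|U|_\alpha\big). \tag{10}$$

**Construction and stability.** Let $M\varepsilon_\rho$ be small and $|f|_\mu\le3M$. By (10), the Neumann series solves (1) uniquely. The solution is Borel in $(k,p)$, and
$$|H_f(k,\cdot)-f|_\mu\le CM^2\varepsilon_\rho\le M. \tag{11}$$
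For two such functions $f,f'$, put $e=f-f'$ and $E_k=H_f(k,\cdot)-H_{f'}(k,\cdot)$. Then
$$E_k-e=-T_k(e,H_f(k,\cdot))-T_k(f',E_k). \tag{12}$$
By (10), $|E_k-e|_\alpha\le CM\varepsilon_\rho|e|_\alpha$, uniformly in $k$.

Consequently the iteration map preserves the set of $f$ on $B_R$ with $|f|_\mu\le3M$. It has Lipschitz constant $CM\varepsilon_\rho\le1/2$ in each norm $|\cdot|_\alpha$. This proves convergence and (4). The bound $|b_v|_\mu\le2M$ follows from (11).

**The error.** Take $f=\hat v$ and $f'=\mathcal Rb_v$. The fixed point equation says that $E_{k(p)}(p)=0$ for $p\in B_R$. Put
$$W(p)=\varepsilon_\rho(1+R-|p|),\qquad K=\sup_{|\mathrm{Im}\,k|=\rho}\ \sup_{p\in B_R}\frac{|E_k(p)-e(p)|}{W(p)}<\infty .$$
On $B_R$ we have $|e|\le KW$, by choosing $k=k(p)$. Hence $|E_k|\le2KW$ there, for every $k$. Outside $B_R$, both $|e|$ and $|E_k|$ are at most $CMR^{-\mu}$.

Fix $p\in B_R$ and let $t=1+R-|p|$. Each term on the right of (12) is bounded at $p$ by
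$$CM\int|U(q)|\,\langle p-q\rangle^{-\mu}\,|\sigma_k(\xi)|^{-1}d\xi,$$
where $(U,q)=(e,p-\xi)$ or $(U,q)=(E_k,\xi)$. Split the integral in two.

* If $\langle p-q\rangle<t/2$, then $R-|q|>t/2$, so $|U(q)|\le CKW(p)$. By (9), this region contributes at most $CM\varepsilon_\rho KW(p)$.
* If $\langle p-q\rangle\ge t/2$, use $|U|\le2K\varepsilon_\rho+CMR^{-\mu}$. By (9), this region contributes at most $CM(K\varepsilon_\rho+MR^{-\mu})W(p)$.

Thus $K\le CM\varepsilon_\rho K+CM^2R^{-\mu}$. Absorbing the first term proves (5).

Item 1 follows because $\varepsilon_\rho(t)$ decreases, and item 2 because $\varepsilon_\rho(t)\le Ct^{d-2-\mu}$. For item 3, integrate (5) over $B_R$ and use $\int_1^\infty\varepsilon_\rho(t)\,dt\le C/\rho$, valid for $\mu>d$. ∎

## 4. Low Fourier modes from boundary data

In Sections 4 and 5 we dilate so that $\overline D\subset B_1$. Constants may depend on $D,M,s$. For $H^1(D)$ solutions of $(-\Delta+v_j)\psi_j=0$, Green's formula gives Alessandrini's identity $\int w\psi_1\psi_2=\langle(\Lambda_1-\Lambda_2)\psi_1,\psi_2\rangle$. Hence
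$$\Big|\int w\psi_1\psi_2\Big|\le C\delta\,\|\psi_1\|_{H^1(D)}\|\psi_2\|_{H^1(D)}. \tag{13}$$

Given a unit vector $\theta$, choose orthonormal coordinates with $e_1=\theta$. Put $Q=(-\pi,\pi)^d$ and $\Gamma=\mathbb Z^d+e_1/2$. Every $f\in L^2(Q)$, extended by zero, has the orthogonal expansion $f=\sum_{\xi\in\Gamma}\hat f(\xi)e^{-i\xi x}$ on $Q$. If $\chi\in C_c^\infty$ is radial and equals $1$ on $Q$, then $\hat f=\hat\chi*\hat f$. By Cauchy–Schwarz,
$$|\hat f|^2\le C\,|\hat\chi|*|\hat f|^2. \tag{14}$$

For a function $U$ on $\mathbb R^d$ or on a lattice, write
$$[U]=\sup_{\lambda>0}\lambda^s\|U1_{\langle\xi\rangle\ge\lambda}\|_2 .$$
For $f\in L^2(Q)$ and any rigid image $\Gamma'$ of $\mathbb Z^d$,
$$[\hat f|_{\Gamma'}]\le C[\hat f]. \tag{15}$$
This follows from (14): the sum of $|\hat\chi(\xi-q)|$ over $\xi\in\Gamma'$ with $\langle\xi\rangle\ge\lambda$ is always bounded, and is $O(\lambda^{-2s})$ when $\langle q\rangle<\lambda/2$.

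**Proposition 6.** Let $s\ge0$, $s>d/2-2$ and $\|v_j\|_\infty+[\hat v_j]\le M$. For large $\rho$,
$$a(\rho):=\sup_{|p|\le\rho}|\hat w(p)|\le Ce^{C\rho}\delta+C\rho^{-2s-2}.$$

*Proof.* Fix $0<\gamma<\min(1,s+2-d/2)$. Let $k^2=0$ and $\mathrm{Im}\,k=\pm\rho e_1$. On $\Gamma$ we have $d_S\ge1/2$ and $|\sigma_k|\ge\rho$. Comparing sums with integrals and using (6) and (7), we get for $\lambda\ge1$
$$\sum_{\xi\in\Gamma,\ \lambda\le\langle\xi\rangle<2\lambda}|\sigma_k(\xi)|^{-2}\le\frac{C\lambda^{d-2}\log(2\lambda)}{(\rho+\lambda)^2}.$$
Apply Cauchy–Schwarz on dyadic shells, and use $\rho+\lambda\ge\rho^\gamma\lambda^{1-\gamma}$. For sequences $U$ on $\Gamma$ this gives
$$\|U/\sigma_k\|_1+[U/\sigma_k]\le C\rho^{-\gamma}[U]. \tag{16}$$

Let $v$ be $v_1$ or $v_2$. For a sequence $g$ on $\Gamma$, put $(g*\hat v)(\xi)=\sum_\eta g(\eta)\hat v(\xi-\eta)$. Then
$$[g*\hat v]\le C(\|g\|_1+[g]). \tag{17}$$
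To see this, split $g$ at $\langle\eta\rangle=\lambda/2$. For the low part use Young's inequality and (15). For the high part use that convolution with $\hat v$ has norm at most $\|v\|_\infty$ on $\ell^2(\Gamma)$.

By (15)–(17), for large $\rho$ the equation $U=\hat v-(U/\sigma_k)*\hat v$ on $\Gamma$ has a solution with $[U]\le C$. Put $g=-U/\sigma_k$. Then
$$\psi=e^{ikx}\Big(1+\sum_{\xi\in\Gamma}g(\xi)e^{-i\xi x}\Big)$$
solves $(-\Delta+v)\psi=0$ in $Q$. By (6) and (16),
$$\|\psi\|_{H^1(D)}\le Ce^{C\rho},\qquad \|g\|_1\le C\rho^{-\gamma},\qquad \|g1_{|\xi|\ge4\rho}\|_2\le C\rho^{-s-2}.$$

For $|p|\le\rho$, take $k$ from (3). Apply the construction to $(v_1,k)$ and to $(v_2,p-k)$. Then
$$\psi_1\psi_2=e^{ipx}\Big(1+\sum_\xi z(\xi)e^{-i\xi x}\Big),\qquad z=g_1+g_2+g_1*g_2\ \text{ on }\ \Gamma\cup\mathbb Z^d .$$
By Young's inequality, $\|z\|_1\le C\rho^{-\gamma}$ and $\|z1_{|\xi|\ge8\rho}\|_2\le C\rho^{-s-2}$. By (13),
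$$\Big|\hat w(p)+\sum_\xi z(\xi)\hat w(p-\xi)\Big|\le Ce^{C\rho}\delta.$$

The terms with $|\xi|<8\rho$ contribute at most $C\rho^{-\gamma}a(9\rho)$. In the other terms $|p-\xi|\ge7\rho$, so Cauchy–Schwarz and (15) bound their sum by $C\rho^{-s-2}\rho^{-s}$. Therefore
$$a(\rho)\le Ce^{C\rho}\delta+C\rho^{-2s-2}+C\rho^{-\gamma}a(9\rho).$$
Iterate this a fixed number $n\ge(2s+2)/\gamma$ of times, and finish with $a(9^n\rho)\le C$. ∎

## 5. Proof of Theorem 4 and Corollary 5

The idea is to use all pairs of solutions with the same exponential weight, and to estimate the errors in mean square.

Fix $\theta=e_1$, $Q$ and $\Gamma$ as above. Let $\Sigma=\{a\perp\theta:|a|=\rho\}$, with uniform probability measure $da$. Every unit ball has measure at most $C\rho^{2-d}$ for $da$. So (14) gives the trace inequality
$$\int_\Sigma|\hat f(a)|^2da\le C\rho^{2-d}\|f\|_2^2\qquad(f\in L^2(Q)). \tag{18}$$

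Let $\mathcal L_1=-\Delta+2\rho\partial_1-\rho^2$ and $\mathcal L_2=-\Delta-2\rho\partial_1-\rho^2$. On $\Gamma$, their symbols have modulus at least $2\rho|\xi_1|$, and at least $c(\rho+|\xi|)$. Dividing coefficients by the symbols defines right inverses $G_j$ on $L^2(Q)$, with
$$\|G_jf\|_2\le\rho^{-1}\|f\|_2,\qquad\|\partial_1G_jf\|_2\le\rho^{-1}\|f\|_2,\qquad\|G_jf\|_{H^1}\le C\|f\|_2. \tag{19}$$
Since $-\Gamma=\Gamma$, the operators $G_1$ and $G_2$ are transposes for the pairing $\int_Qfg$.

For $\rho\ge2M$, the operator $K_j=(1+v_jG_j)^{-1}v_j$ has norm at most $2M$. Put $\phi_j(\cdot,a)=-G_jK_je^{iax}$. For $a,b\in\Sigma$, the functions
$$\psi_1=e^{-\rho x_1}\big(e^{iax}+\phi_1(x,a)\big),\qquad\psi_2=e^{\rho x_1}\big(e^{ibx}+\phi_2(x,b)\big)$$
solve the two Schrödinger equations. By (13),
$$|\hat w(a+b)|\le Ce^{C\rho}\delta+|I_1|+|I_2|+|I_3|, \tag{20}$$
where
$$I_1=\int we^{ibx}\phi_1(x,a)\,dx,\quad I_2=\int we^{iax}\phi_2(x,b)\,dx,\quad I_3=\int w\,\phi_1(x,a)\phi_2(x,b)\,dx .$$

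**The terms $I_1$ and $I_2$.** Transposing $G_1K_1$ and applying (18), we get
$$\int_\Sigma\Big|\int_Qf\,\phi_1(x,a)\,dx\Big|^2da\le C\rho^{2-d}\|G_2f\|_2^2. \tag{21}$$
For $f=we^{ibx}$, (14) and $b_1=0$ give
$$\|G_2f\|_2^2\le C\rho^{-2}\sum_{\xi\in\Gamma}\frac{|\hat w(\xi+b)|^2}{\langle\xi_1\rangle^2}\le C\rho^{-2}\int\frac{|\hat w(q)|^2}{\langle q\theta\rangle^2}\,dq .$$
The term $I_2$ is symmetric. Hence
$$\iint(|I_1|^2+|I_2|^2)\,da\,db\le C\rho^{-d}\int\frac{|\hat w(q)|^2}{\langle q\theta\rangle^2}\,dq. \tag{22}$$

**The term $I_3$.** We claim that
$$\int_\Sigma|\phi_2(x,b)|^2db\le C/\rho\qquad(x\in B_1). \tag{23}$$
Let $\|g\|_{L^2(\Sigma)}=1$, and put $E(x)=\int g(b)e^{ibx}db$ and $\phi=\int g(b)\phi_2(\cdot,b)\,db=-G_2K_2E$. Then $|E|\le1$, and $\|E\|_{L^2(Q)}\le C\rho^{1-d/2}$ by the dual of (18). By (19),
$$\|\phi\|_2+\|\partial_1\phi\|_2\le C\rho^{-d/2}.$$
So the $L^2$ norm of $\phi$ on each slice $x_1=\mathrm{const}$ is at most $C\rho^{-d/2}$. It follows that $\|\phi\|_{L^2(B(x,1/\rho))}\le C\rho^{-(d+1)/2}$.

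Now $(\mathcal L_2+v_2)\phi=-v_2E$. When $B(x,1/\rho)$ is rescaled to the unit ball, this equation has principal part $-\Delta$, uniformly bounded lower-order coefficients, and right side $O(\rho^{-2})$. Interior elliptic estimates give
$$|\phi(x)|\le C\big(\rho^{d/2}\|\phi\|_{L^2(B(x,1/\rho))}+\rho^{-2}\big)\le C\rho^{-1/2}.$$
Taking the supremum over $g$ proves (23).

Apply (21) with $f=w\phi_2(\cdot,b)$, then (19) and (23). This gives
$$\iint|I_3|^2da\,db\le C\rho^{-d-1}\|w\|_2^2. \tag{24}$$

**Averaging in $\theta$.** Square (20), integrate in $a,b$, insert (22) and (24), and average over $\theta\in S^{d-1}$. The average of $\langle q\theta\rangle^{-2}$ is at most $C\langle q\rangle^{-1}$.

The law of $p=a+b$ is rotation invariant. Moreover $|p|=2\rho\sin(\varphi/2)$, where the angle $\varphi$ between $a$ and $-b$ has density $c\sin^{d-3}\varphi$. So $p$ has density at least $c\rho^{2-d}|p|^{-2}$ on $B_\rho$. Multiplying by $\rho^d$, we obtain
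$$\int_{B_\rho}\frac{\rho^2}{|p|^2}|\hat w(p)|^2dp\le Ce^{C\rho}\delta^2+C\int\big(\langle q\rangle^{-1}+\rho^{-1}\big)|\hat w(q)|^2dq .$$
The left side is finite because $d\ge3$. The part of the last integral over $B_\rho$ is at most $2/\rho$ times the left side, so it is absorbed for large $\rho$. The remaining part is at most $C\rho^{-1}\|\Pi_{>\rho}w\|_2^2$. This proves Theorem 4. ∎

In particular, for large $\rho$,
$$\|w\|_2\le Ce^{C\rho}\delta+2\|\Pi_{>\rho}w\|_2. \tag{25}$$

*Proof of Corollary 5.* Extension by zero is bounded from $H^{1/4}(D)$ to $H^{1/4}(\mathbb R^d)$. Therefore
$$\|\Pi_{>\rho}(1_DS_\lambda w)\|_2\le C(\lambda/\rho)^{1/4}\|w\|_2 .$$
Take $\rho$ to be a large constant multiple of $\lambda$, so that the right side is at most $\|w\|_2/4$. Then (25) gives the first claim. For the second, take $\lambda=cL$ with $c$ small. ∎

## 6. Almost transparent real potentials

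Let $V\in C^1(\mathbb R^d)$ be real and supported in $\overline B_r$. Call $V$ **$N$-transparent outside $B_r$** if, for each harmonic polynomial $P$ of degree less than $N$, the equation $(-\Delta+V)\psi_P=0$ has a solution in $\mathbb R^d$ with $\psi_P=P$ outside $B_r$, and the solution for $P=1$ is positive.

This property has two consequences. First, $\psi_P-P$ is supported in $\overline B_r$ and $(-\Delta+V)(\psi_P-P)=-VP$. So every solution $\psi$ of $(-\Delta+V)\psi=0$ near $\overline B_r$ satisfies
$$\int VP\psi=0\qquad(P\text{ harmonic},\ \deg P<N). \tag{26}$$

Second, let $g$ be the logarithm of the solution for $P=1$. It has compact support, and $V=\Delta g+|\nabla g|^2$. Hence $I:=\int V=\|\nabla g\|_2^2\ge0$. Multiplying the identity by $V$ and integrating gives
$$\|V\|_2^2\le I^{1/2}\|\nabla V\|_2+I\,\|V\|_\infty. \tag{27}$$

**Lemma 7.** Fix an integer $n\ge2$ and put $\beta=n+d+3$. There are $\epsilon_0,C>0$, depending only on $n,d$, with the following property. Let $0<\epsilon\le\epsilon_0$, $\nu\ge1$ and $N\ge1$. Let $F\in C^\infty(\mathbb R)$ be real, vanish for $y\le y_0$, and satisfy
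$$|F^{(j)}(y)|\le\epsilon\nu^je^{-(\beta+1)|y|}\qquad(0\le j\le n+1), \tag{28}$$
$$\int F(y)e^{-(2\ell+d-2)y}dy=0\qquad(0\le\ell<N). \tag{29}$$
Put $V_F(x)=|x|^{-2}F'(-\log|x|)$. Then there is a real radial $V\in C^n(\mathbb R^d)$, $N$-transparent outside the ball of radius $e^{-y_0}$, such that
$$|\partial^\alpha V_F|+\epsilon^{-1}|\partial^\alpha(V-V_F)|\le C\epsilon\,\nu^{|\alpha|+1}\langle x\rangle^{-d-1}\qquad(|\alpha|\le n). \tag{30}$$

*Proof.* **The potential.** Let $(J_yg)(t)=\int_0^\infty F(y-t-t')g(t')\,dt'$. This operator has norm at most $\|F\|_1\le2\epsilon$ on $L^1(0,\infty)$ and on $L^\infty(0,\infty)$. Solve
$$a=J_yb,\qquad b=F(y-\cdot)+J_ya \tag{31}$$
by the Neumann series. By (28), the series can be differentiated $n+1$ times termwise. The functions $a(y,t)$ and $b(y,t)$ vanish for $t\ge y-y_0$, and their $L^1_t$ norms are $O(\epsilon)$.

Set $u(y)=b(y,0)$. Then
$$u(y)-F(y)=\sum_{m\ge1}\int_{(0,\infty)^{2m}}F(y-t_1)F(y-t_1-t_2)\cdots F(y-t_{2m-1}-t_{2m})F(y-t_{2m})\,dt .$$
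The alternating sum of the $2m+1$ arguments equals $y$. The first $2m$ arguments can be used as integration variables, with Jacobian of modulus one. By (28), the $j$th derivative of the $m$th term is therefore at most
$$(2m+1)^j\,4^m\epsilon^{2m+1}\nu^je^{-\beta|y|}.$$
Hence $|(u-F)^{(j)}|\le C\epsilon^3\nu^je^{-\beta|y|}$ for $j\le n+1$. Define
$$V(x)=|x|^{-2}(u'+u^2)(-\log|x|),\qquad V(0)=0 .$$
At $y=-\log|x|$ we have $e^{-\beta|y|}=\min(|x|,|x|^{-1})^\beta$. The chain rule now gives $V\in C^n$ and (30). Also $V=0$ for $|x|\ge e^{-y_0}$.

**The solutions.** Differentiate (31), and integrate by parts in the equation for $a$. This gives
$$(\partial_y+\partial_t)b=J_y\partial_ya,\qquad\partial_ya=uF(y-\cdot)+J_y(\partial_y+\partial_t)b .$$
By uniqueness for (31), $(\partial_y+\partial_t)b=ua$ and $\partial_ya=ub$.

Fix $\ell<N$ and put $z=2\ell+d-2>0$. Define
$$A(y)=1+\int_0^\infty a\,e^{zt}dt,\qquad B(y)=\int_0^\infty b\,e^{zt}dt,\qquad Z=A+B.$$
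Then $A'=uB$ and $B'=uA+zB$. Thus $Z'=uZ+zB$, and
$$Z''-zZ'=(u'+u^2)Z .$$
For a homogeneous harmonic polynomial $P$ of degree $\ell$, this says that $\psi_P(x)=P(x)Z(-\log|x|)$ solves $(-\Delta+V)\psi_P=0$ away from the origin. Moreover $Z=1$ for $y\le y_0$.

It remains to treat the origin. By (29), for every real $y'$,
$$\Big|\int_0^\infty F(y'-t)e^{zt}dt\Big|=\Big|\int_{-\infty}^0F(y'-t)e^{zt}dt\Big|\le\|F\|_1 .$$
Inserting (31) into the definitions of $A$ and $B$, we get
$$|Z-1|\le\|F\|_1\big(1+\|a\|_{L^1_t}+\|b\|_{L^1_t}\big)\le C\epsilon\le1/2 .$$
So $\psi_P$ is bounded near $0$, and the singularity is removable because $d\ge3$. The solution for $P=1$ is at least $1/2$. ∎

We apply the lemma in two ways. Below, $\epsilon_1>0$ is a small fixed number and $N\to\infty$. Constants in lower bounds may depend on $\epsilon_1$.

### Family I: oscillating potentials

Let $s\ge0$, $n>s+1$ and $\epsilon=\epsilon_1N^{-s-1}$. Fix a small nonzero real $\varphi\in C_c^\infty(0,1)$, and put
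$$F(y)=\epsilon\sum_{j=0}^{2N-1}c_j\,\varphi(N(y-1)-j),\qquad|c_j|\le1 .$$
Then $F$ is supported in $[1,3]$ and satisfies (28) with $\nu=N$.

The $N$ homogeneous equations (29) cut out a nonempty polytope in $[-1,1]^{2N}$. Let $(c_j)$ be an extreme point. At least $N$ of its coordinates equal $\pm1$, since otherwise the remaining coordinates could be perturbed in two opposite directions. Hence $\|F^{(j)}\|_2\asymp\epsilon N^j$ for $j\le n+1$.

Lemma 7 gives $v=V$, which is $N$-transparent outside $B_{1/2}$. By (30),
$$\|v\|_{C^j}\le C\epsilon_1N^{j-s},\qquad\|v\|_{H^j}\asymp\epsilon_1N^{j-s}\qquad(0\le j\le n). \tag{32}$$
The function $t\mapsto\log\|v\|_{H^t}$ is convex. Its values at $0$ and $n$ give $\|v\|_{H^s}\le C\epsilon_1$. Its values at $n-1$ and $n$ give a lower bound for each fixed $t\le n-1$. Together with (27) and (32), we obtain
$$\|v\|_{H^t}\ge c_tN^{t-s}\quad(t\le s),\qquad\|v\|_\infty\ge cN^{-s},\qquad\int v\ge cN^{-2s-2}. \tag{33}$$

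### Family II: concentrated potentials

We first construct real even $\varphi_N\in C_c^\infty(-4N,4N)$ whose moments of order less than $4N$ vanish, and which converge in the Schwartz space to some $\varphi\ne0$.

Let $\chi\in C_c^\infty(-1,1)$ be the convolution square of an even probability density. Put $\tilde\chi(\xi)=\int e^{ir\xi}\chi(r)\,dr\in[0,1]$. Fix a nonzero real $g\in C_c^\infty(0,1/2)$, and consider its Bernstein polynomials
$$g_N(z)=\sum_{j=0}^{4N}g\Big(\frac j{4N}\Big)\binom{4N}jz^j(1-z)^{4N-j}.$$
They are divisible by $z(1-z)^{2N}$. Classically, they converge to $g$ in $C^j[0,1]$ for every $j$.

Define $\varphi_N$ by $\tilde\varphi_N=g_N\circ\tilde\chi$. It is a linear combination of the convolution powers $\chi^{*j}$, $1\le j\le4N$, which gives the support. We have $\tilde\varphi_N=O(\xi^{4N})$ at $0$, which gives the moments. The chain rule and $g_N(0)=g(0)=0$ show that $g_N\circ\tilde\chi\to g\circ\tilde\chi\ne0$ in the Schwartz space.

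Now let $\mu>d-2$ and $n\ge\max(\mu,2)$. Fix an integer $q$ with $2q+3-d\ge\beta+1$. Put $\lambda=8N$, $\epsilon=\epsilon_1\lambda^{d-2-\mu}$, and
$$F(-\log r)=c_0\,\epsilon\,r^{2q+3-d}\varphi_N(r)\qquad(r>0).$$
For a small $c_0$ independent of $N$, (28) holds with $\nu=1$. The integral in (29) equals $c_0\epsilon\int_0^\infty r^{2\ell+2q}\varphi_N\,dr$, which vanishes when $N\ge q$.

Lemma 7 gives $V$, $N$-transparent outside $B_{4N}$. As $N\to\infty$, we have $\epsilon\to0$, and $V_F/\epsilon$ converges locally uniformly to a nonzero function. So (30) gives
$$\|V\|_2\asymp\|V\|_\infty\asymp\epsilon,\qquad\|\nabla V\|_2+\|V\|_{W^{n,1}}\le C\epsilon .$$
By (27), $\int V\ge c\epsilon^2$.

The potential $v(x)=\lambda^2V(\lambda x)$ is $N$-transparent outside $B_{1/2}$. Since $\hat v(p)=\lambda^{2-d}\hat V(p/\lambda)$, we have $|\hat v(p)|\le C\epsilon_1(\lambda+|p|)^{-\mu}$. Altogether,
$$|\hat v|_\mu+\|v\|_{W^{\lfloor\mu\rfloor,1}}\le C\epsilon_1,\qquad\|v\|_\infty\asymp\epsilon_1N^{d-\mu},\qquad\int v\ge cN^{d-2-2\mu}. \tag{34}$$

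## 7. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Take $v$ from Family II, with $\epsilon_1$ so small that the required norms are at most $M$. Since $\sup_{\rho>0}\varepsilon_\rho<\infty$, we may also assume that (1) is uniquely solvable for every $k$, with $|H_{\hat v}(k,\cdot)|_\mu\le C$. By (9), the function
$$r(x)=-\int e^{-i\xi x}\,\frac{H_{\hat v}(k,\xi)}{\sigma_k(\xi)}\,d\xi$$
is bounded uniformly in $x$ and $k$. Equation (1) says that $H_{\hat v}(k,\cdot)$ is the Fourier transform of $v(1+r)$. Hence $\psi=e^{ikx}(1+r)$ solves $(-\Delta+v)\psi=0$, and
$$h(k,l)=(2\pi)^{-d}\int e^{-ilx}v\psi\,dx .$$

Since $l^2=0$, each $(lx)^j$ is harmonic. By (26), the first $N$ Taylor terms of $e^{-ilx}$ contribute nothing. If $|\mathrm{Im}\,k|\le\rho$, then $|lx|\le\rho$ on $B_{1/2}$, so
$$|h(k,l)|\le Ce^{\rho/2}\sum_{j\ge N}\frac{\rho^j}{j!}\le C2^{-N}e^{3\rho}.$$
Take $N=\lceil2(A+4)\rho\rceil$ and use (34). ∎

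*Proof of Theorem 3, upper bounds.* Take $\rho=cL$, with $c$ so small that $e^{C\rho}\delta\le\delta^{1/2}$. Then (a) follows from (25), and (c) from Proposition 6.

For (b), we have $\|\Pi_{>\rho}w\|_{H^t}\le C\rho^{t-s}$. Since $\langle p\rangle^{-s-2}\in L^2(\mathbb R^d)$, Proposition 6 gives
$$\|\Pi_{\le\rho}w\|_{H^t}\le C\rho^{-2s-2}\max(1,\rho^{t+s+2}).$$

For (d), $|\hat v_j|_m\le C$, so Proposition 6 applies with $s=m-d/2$. Therefore
$$\|w\|_\infty\le\|\hat w\|_1\le C\rho^{2d-2m-2}+C\rho^{d-m}\le C\rho^{d-m}.$$

For (e), apply Proposition 6 with $s=m$. Let $w_\rho$ be a smooth Fourier cutoff of $w$ to $B_\rho$, with multiplier equal to $1$ on $B_{\rho/2}$. By Taylor's formula, $\|w-w_\rho\|_\infty\le C\rho^{-m}$. Also $\|w_\rho\|_\infty\le C\rho^{d-2m-2}\le C\rho^{-m}$, because $m\ge d-2$.

*Lower bounds.* Translate and dilate so that $\overline B_1\subset D$. For (a), (b), (c), take $v$ from Family I. For (e), take Family I with $s=m$. For (d), take Family II with $\mu=m$. If $\epsilon_1$ is small, $v$ satisfies the a priori bounds and $-\Delta+v$ is coercive on $H_0^1(D)$.

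Let $u_f$ be the harmonic extension of boundary data $f$. Let $\psi_f$ be the solution with the same data and potential $v$. Since $\|v\|_\infty$ is small, $\|\psi_f\|_{L^2(B_1)}\le2\|u_f\|_{L^2(B_1)}$.

For boundary data $g$, let $P$ be the Taylor polynomial of $u_g$ at $0$ of degree $N-1$. Homogeneous harmonic polynomials of different degrees are orthogonal on balls centered at $0$. Hence
$$\|u_g-P\|_{L^2(B_{1/2})}\le2^{-N}\|u_g\|_{L^2(B_1)} .$$
By Alessandrini's identity and (26),
$$|\langle(\Lambda_v-\Lambda_0)f,g\rangle|=\Big|\int v\psi_f\,(u_g-P)\Big|\le C2^{-N}\|u_f\|_{L^2(B_1)}\|u_g\|_{L^2(B_1)}. \tag{35}$$
So $\|\Lambda_v-\Lambda_0\|\le\delta$ for some $N\asymp L$. All the lower bounds now follow from (33) and (34). For (b) we also use $|\int v|\le C_t\|v\|_{H^t}$, which holds for every real $t$ because $v$ is supported in $\overline B_{1/2}$. ∎

**Remark.** Some of the cited papers measure $\Lambda_1-\Lambda_2$ as an operator on $L^2(\partial D)$ or $L^\infty(\partial D)$. These norms dominate ours, the second by symmetry and interpolation, so our upper bounds hold for them. By (35), so do the lower bounds when $\partial D\in C^2$.
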